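\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\step}[2]{\medskip\noindent(#1) \emph{#2}\par\medskip}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The structure of weightable digraphs: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a digraph \emph{weightable} if real weights can be put on its edges so that each directed cycle has total
weight one. Berger, Carter and Seymour showed how to assemble all such digraphs from ``circular'' ones, those that
can be drawn winding around a point of the plane. Their proof depends on the structure theorem for Pfaffian braces,
which itself has a long proof. We give a simpler proof that does not assume that theorem. The main step is a lemma
about bipartite graphs with a boundary, which finds a planar drawing one edge at a time. It also gives a short proof
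that every Pfaffian brace is planar, or is the Heawood graph, or is cut into three by four vertices.
\end{abstract}

\section{Introduction}

All graphs and digraphs are finite, and we write \emph{dipath} and \emph{dicycle} for directed path and directed
cycle. A \emph{weighting} of a digraph $G$ is a map $w:E(G)\to\mathbb R$ under which each dicycle has total weight
one, and $G$ is \emph{weightable} if it has a weighting. For example, call a plane drawing \emph{circular} if it
misses the origin and each edge moves monotonically clockwise around the origin. Then we obtain a weighting by giving
each edge the fraction of a turn that it makes.

A digraph is \emph{$k$-strong} if it is strongly connected after the deletion of any fewer than $k$ vertices, and
\emph{$k$-weak} if its underlying graph is $k$-connected. Our goal is the following theorem of Berger, Carter and
Seymour~\cite{bcs}. The six constructions in it are theirs, and are defined in Sections~\ref{sec:easy}--\ref{sec:comp}.

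\begin{thm}\label{main}
Every 1-strong weightable digraph $G$ satisfies one of the following:
\begin{enumerate}
\item $G$ is not 2-strong, and is built as in~\ref{onecut} from two smaller 1-strong weightable digraphs.
\item $G$ is not 3-weak, and is built as in~\ref{twocut} from two smaller 1-strong weightable digraphs.
\item $G$ is planar and has a circular drawing.
\item $G$ is planar, has no circular drawing, and is built as in~\ref{planarcon} from two smaller 1-strong planar
weightable digraphs.
\item $G$ is nonplanar, there is a set $Y$ of three or four vertices such that $G\setminus Y$ has at least two weak
components, and $G$ is built as in~\ref{first}, \ref{second} or~\ref{third} from two or three smaller 1-strong
weightable digraphs.
\end{enumerate}
Conversely, each of these constructions, applied to 1-strong weightable digraphs, yields a weightable digraph.
\end{thm}

The proof in~\cite{bcs} passes from $G$ to a bipartite graph and quotes the theory of Pfaffian braces, due to
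Robertson, Seymour and Thomas~\cite{rst} and independently to McCuaig~\cite{polya}. In essence it needs the following
(see Section~\ref{sec:brace} for definitions).

\begin{thm}\label{brace}
Every Pfaffian brace is planar, or is the Heawood graph, or has a trisection.
\end{thm}

Most of the difficulty of~\ref{main} lies here. The proof in~\cite{rst} first lists the minimal nonplanar
1-extendable bipartite graphs, and then studies how each of them can grow inside a brace. We avoid such lists.
Instead we work with a graph that has some vertices on the boundary of a disc, and in which all the relevant matchings
have the same sign. We show that the signs dictate the order of the edges at a boundary vertex, unless four vertices
cut off two parallel pieces. Once that order is known, the boundary can be pushed across one edge, and induction
applies. This gives~\ref{brace}, in Sections~\ref{sec:soc}--\ref{sec:brace}.

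The rest of the proof is simpler too. We show that the pieces of $G$ are weightable by writing down their weights. So
we do not need the path lemmas and butterfly minors of~\cite{bcs}, or the excluded-subdigraph theorem
of~\cite{tricycles}.

Several of our ideas have a history. The passage to Pfaffian braces, the division into cases, the choice of two
extremal dicycles in~\ref{planar}, and the verifications in~\ref{onecut}, \ref{twocut} and~\ref{planarcon} that $G$ is
weightable all follow~\cite{bcs}. Pushing in a boundary is how Seymour~\cite{shorter} reproved Thomassen's two-linkage
theorem for acyclic digraphs~\cite{thomassen}. Our~\ref{society} is a relative of the two paths theorem for braces of
Giannopoulou and Wiederrecht~\cite{gw}; they deduce their theorem from the brace theorem, while we go in the other
direction. Computing signs from crossings appears in work of Norine~\cite{norine} and, with a boundary, of
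Speyer~\cite{speyer}. Rerouting a cycle to enlarge what lies beside it goes back to Tutte~\cite{tutte}, and the
reduction of a brace by deleting an edge is as in~\cite{generation,thin}.

We use without proof the theorems of Hall, Menger and Euler, and a few other classical facts that are stated where they
are needed.

\section{Preliminaries}

If $w$ is a weighting and $p:V(G)\to\mathbb R$, then $uv\mapsto w(uv)+p(u)-p(v)$ is also a weighting, which we call a
\emph{shift} of $w$. By shifting we can prescribe the weights of several edges or dipaths, provided that their pairs
of ends form a forest. A nontrivial closed walk splits into dicycles, so its weight is a positive integer. Similarly,
every walk includes a dipath with the same ends and no greater weight. The next two facts are in~\cite{bcs}; we
include short proofs.

\begin{thm}\label{triple}
In a weightable digraph, no two dicycles visit three vertices in opposite cyclic orders.
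\end{thm}
\begin{proof}
The three vertices would cut the dicycles into six dipaths, of total weight two, which pair up into three closed walks.
\end{proof}

\begin{thm}\label{root}
Let $r$ be a vertex of a 1-strong weightable digraph. There is a $0/1$-valued weighting in which, loops aside, the
edges into $r$ have weight one and the edges out of $r$ have weight zero. There is another with these two values
exchanged.
\end{thm}
\begin{proof}
Shift by the least weight $p(v)$ of a dipath from $r$ to $v$. Each new weight is nonnegative, and is an integer since
it is the difference of the weights of two closed walks. Each edge into $r$ closes a dipath of weight zero, and so has
weight one. As every edge is in a dicycle, the first claim follows. For the second, reverse all edges.
\end{proof}

\section{Two easy reductions}\label{sec:easy}

\begin{thm}\label{onecut}
Let $G$ be 1-strong, and let $A,B,\{c\}$ partition $V(G)$ into nonempty sets, with no edge from $B$ to $A$. For each
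edge $ab$ from $A$ to $B$, add an edge $ac$ to $G[A\cup\{c\}]$ and an edge $cb$ to $G[B\cup\{c\}]$, forming $G_1$ and
$G_2$. These are 1-strong, and $G$ is weightable if and only if they both are.
\end{thm}
\begin{proof}
Each vertex of $A$ is reached from $c$ within $A\cup\{c\}$, and each vertex of $B$ reaches $c$ within $B\cup\{c\}$; so
$G_1,G_2$ are 1-strong. Given a weighting of $G$, give the new edge $ac$ the weight of $ab$ plus that of a dipath from
$b$ to $c$. This weights $G_1$, and $G_2$ is similar. Conversely, by~\ref{root}, weight $G_1$ so that the edges into
$c$ have weight one, and $G_2$ so that the edges out of $c$ do. Give the edges from $A$ to $B$ weight one. A dicycle
through such an edge consists of it and two dipaths of weight zero.
\end{proof}

\begin{thm}\label{twocut}
Let $G$ be 2-strong, and let $A,B,\{c,d\}$ partition $V(G)$ into nonempty sets, with no edge between $A$ and $B$. Add
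edges $cd,dc$ to $G\setminus B$ and to $G\setminus A$, forming $G_1$ and $G_2$. These are 1-strong, and $G$ is
weightable if and only if they both are.
\end{thm}
\begin{proof}
The first claim is clear. As $G$ is 2-strong, there are dipaths from $c$ to $d$ and from $d$ to $c$ through $A$, and
also through $B$. Given a weighting, let their weights be $\alpha,\alpha'$ and $\beta,\beta'$. Then
$\alpha+\beta'=\alpha'+\beta=1$, for every choice of these dipaths. Since $\alpha+\alpha'\ge1$ and $\beta+\beta'\ge 1$,
both are equalities. So we may give $cd,dc$ the weights $\alpha,\alpha'$ in both $G_1$ and $G_2$. Conversely, shift
weightings of $G_1,G_2$ so that $cd$ has weight zero. Then all dipaths from $c$ to $d$ have weight zero and all from
$d$ to $c$ have weight one, and the two weightings combine.
\end{proof}

\section{The planar case}

Let $G$ be drawn in the sphere. The drawing is \emph{diplanar} if the edges entering each vertex are consecutive around
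it. A \emph{cut-curve} is a simple closed curve that misses the vertices, and meets each edge at most once, crossing it
if so. It has \emph{change number two} if it is crossed in both directions, and the edges crossing it in one direction
are consecutive. To \emph{squish} a set of vertices is to delete the edges within it and identify its members.

\begin{thm}\label{planarcon}
Let a cut-curve $F$ with change number two divide $V(G)$ into $A,B$. Squish $B$ to a vertex $b$, forming $G_1$, and
squish $A$ to a vertex $a$, forming $G_2$. If $G_1,G_2$ are 1-strong and weightable, then $G$ is weightable.
\end{thm}
\begin{proof}
By~\ref{root}, weight both so that the edges from $A$ to $B$ have weight one and those from $B$ to $A$ have weight
zero. The crossings of a dicycle with $F$ alternate in direction around $F$, so there are at most two. If there are
two, then the parts of the dicycle within $A$ and within $B$ both have weight zero.
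\end{proof}

\begin{thm}\label{planar}
Let $G$ be 1-strong, weightable and loopless, with a diplanar drawing. Then either $G$ has a circular drawing, or it
is built as in~\ref{planarcon} from two 1-strong planar weightable digraphs with fewer vertices.
\end{thm}
\begin{proof}
Each dicycle bounds a closed disc on its left. If the left discs of two dicycles have disjoint interiors, then the
dicycles are disjoint, because at a common vertex their edges would alternate in, out, in, out.

\step{1}{We may assume that there are two such dicycles.}

Direct each edge of the dual from right to left. The dual is acyclic, since $G$ is 1-strong. A sink of the dual is a
face on the left of all its edges, and by diplanarity it is bounded by a dicycle. So two sinks give what we want, and
after a reflection so do two sources. Suppose that there is just one of each, and take a dual dipath from the source to
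the sink. Every dicycle has the sink on its left and the source on its right, and so is crossed by this dipath. Slit
the sphere along the dipath, and collect the loose ends of edges on the two sides into new vertices $s,t$. We obtain an
acyclic plane digraph whose only source $s$ and only sink $t$ lie on a common face. Any such digraph can be redrawn,
with the same embedding, so that every edge rises monotonically~\cite{dt,kelly}. Cut off $s$ and $t$ by horizontal
lines, and glue these lines together. This gives a circular drawing of $G$, and proves (1).

\medskip
Choose such dicycles $D_1,D_2$, with left discs $\Delta_1,\Delta_2$, so that $\Delta_1\cup\Delta_2$ is maximal. Let
$A$ be the vertex set of the strong component of $G\setminus V(D_2)$ that contains $D_1$, and let $B=V(G)\setminus A$.
Within $B$, the head of each edge leaving $A$ reaches $D_2$, the tail of each edge entering $A$ is reached from $D_2$,
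and every vertex either reaches or is reached from $D_2$. Thus $G[A],G[B]$ are weakly connected, and some cut-curve $F$
separates them.

\step{2}{$F$ has change number two.}

Otherwise four edges cross $F$ in alternating directions. Extend them within $B$ to dipaths $P_1,P_3$ from $D_2$ to
$A$ and $P_2,P_4$ from $A$ to $D_2$, with no internal vertex on $D_2$. An internal vertex common to $P_1\cup P_3$ and
$P_2\cup P_4$ would belong to $A$. So by planarity all four are internally disjoint, and we may number them so that they
attach to $D_2$ in order, following its direction, at $p_1,p_2,p_3,p_4$. By diplanarity, $D_2$ has an edge between
$P_1$ and $P_2$, and an edge between $P_3$ and $P_4$. In particular $p_2\ne p_4$.

Take a dipath $Q$ of $G[A]$ from the end of $P_1$ to the start of $P_2$, avoiding the interior of $\Delta_1$. Let $Z$ be
the dicycle formed by $P_1,Q,P_2$ and the part of $D_2$ from $p_2$ to $p_1$. Its left disc consists of $\Delta_2$ and a
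further disc $S$, and by maximality $\Delta_1\subseteq S$. Define $Q',Z',S'$ in the same way from $P_3,P_4$. If $Q,Q'$
were disjoint, then $S,S'$ would have disjoint interiors; so $Q,Q'$ share a vertex $c$. But $Z,Z'$ visit $p_2,p_4,c$ in
opposite orders, contrary to~\ref{triple}. This proves (2).

\medskip
Let $e$ enter $A$ and let $f$ leave it. There is a dipath in $A$ from $e$ to $f$, and one in $B$ from $f$ to $e$, and
any two such dipaths make a dicycle with $e,f$. So their weights $\alpha(e,f)$ and $\beta(e,f)$ do not depend on the
choice of dipaths, and $\alpha(e,f)+\beta(e,f)=1-w(e)-w(f)$. Now let $e,e'$ enter $A$ and $f,f'$ leave it, in the order
$e,e',f',f$ around $F$. The dipaths for $(e,f')$ and $(e',f)$ must meet, and exchanging their final parts gives
\[\alpha(e,f)+\alpha(e',f')\le\alpha(e,f')+\alpha(e',f).\]
The same holds for $\beta$. The sum of the two inequalities is an equality, so both are equalities. Hence
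$\alpha(e,f)=\phi(e)+\psi(f)$ for some functions $\phi,\psi$. Adding $\phi(e)$ to each $w(e)$ and $\psi(f)$ to each
$w(f)$ gives a weighting of $G_2$, and $G_1$ is similar. Both are contractions of $G$, and so are planar and 1-strong;
and $|A|,|B|\ge2$. This proves~\ref{planar}.
\end{proof}

\section{The nonplanar constructions}\label{sec:comp}

Let $Y=\{y_1,y_2,y_3,y_4\}\subseteq V(G)$, where the $y_i$ are distinct except that possibly $y_3=y_4$. A \emph{wing} is
a subdigraph $W$ that contains $Y$ and every edge with an end in $V(W)\setminus Y$. A \emph{$W$-path} is a dipath of $W$
between two vertices of $Y$, with no internal vertex in $Y$. When we write $G$ as a union of wings, it is understood
that they share no edges, and no vertices outside $Y$.

Suppose that $y_1$ is a source and $y_2$ is a sink of a wing $W$, and that if $y_3\neq y_4$ then $y_3$ is a source and
$y_4$ is a sink as well. Weights on $W$ are \emph{standard} if its dicycles have weight one, its dipaths from $y_3$ to
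$y_2$ have weight zero, and its other nontrivial dipaths from $\{y_1,y_3\}$ to $\{y_2,y_4\}$ have weight one. The
\emph{closure} of $W$ is obtained by adding the edges $y_2y_1,y_4y_3,y_1y_3,y_3y_1$ if $y_3\ne y_4$, and the edges
$y_2y_1,y_1y_3,y_3y_2$ if $y_3=y_4$.

\begin{thm}\label{closure}
The closure of $W$ is weightable if and only if $W$ has standard weights.
\end{thm}
\begin{proof}
Any weighting of the closure can be shifted so that $y_1y_3$ has weight one and the other added edges have weight zero.
With these values on the added edges, all dicycles have weight one exactly when the weights on $W$ are standard.
\end{proof}

\begin{thm}\label{first}
Let $y_3=y_4$ and $G=W_1\cup W_2$. Let $y_1$ be a source and $y_2$ a sink of $W_2$, and let there be a $W_1$-path from
$y_2$ to $y_1$. Form $G_1$ by adding $y_1y_2,y_1y_3,y_3y_2$ to $W_1$, and let $G_2$ be the closure of $W_2$. If
$G_1,G_2$ are weightable then so is $G$.
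\end{thm}
\begin{proof}
Give $W_2$ standard weights. Shift a weighting of $G_1$ so that $y_1y_3,y_3y_2$ have weights $1,0$. The $W_1$-path then
forces $y_1y_2$ to have weight one. In a dicycle of $G$ not within $W_2$, replace each $W_2$-path by an added edge. This
gives a dicycle of $G_1$ of the same weight.
\end{proof}

\begin{thm}\label{second}
Let $|Y|=4$ and $G=W_1\cup W_2\cup W_3$. Let $y_1$ be a source and $y_2$ a sink of $W_1\cup W_3$, and let $y_3$ be a
source and $y_4$ a sink of $W_2\cup W_3$. Let $W_1$ have a dipath from $y_1$ to $y_2$, and $W_2$ one from $y_3$ to $y_4$.
Form
\begin{itemize}
\item $G_1$ by adding to $W_1$ a vertex $v_1$ and the edges $v_1y_1,y_2v_1,y_3v_1,v_1y_4,y_2y_1$;
\item $G_2$ by adding to $W_2$ a vertex $v_2$ and the edges $v_2y_3,y_4v_2,y_1v_2,v_2y_2,y_4y_3$;
\item $G_0$ from the closure of $W_3$ by contracting $y_2y_1$ and $y_4y_3$.
\end{itemize}
If $G_0,G_1,G_2$ are weightable then so is $G$.
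\end{thm}
\begin{proof}
The two contractions do not affect the dicycles, so $W_3$ has standard weights. Shift weightings of $G_1,G_2$ so that
$v_1y_4$ and $y_1v_2$ have weight one and the other edges at $v_1,v_2$ have weight zero. The two given dipaths force
$y_2y_1$ and $y_4y_3$ to have weight zero.

Cut a dicycle of $G$, not within one wing, into maximal segments that each lie in one wing. Writing $ij$ for a segment
from $y_i$ to $y_j$, the possibilities are $12,13,42,43$ in $W_1$; $21,24,31,34$ in $W_2$; and $12,14,32,34$ in $W_3$.
Closing them up with added edges shows that a segment has weight one if it starts at $y_1$ or ends at $y_4$, and weight
zero otherwise. Segments of weight zero cannot form a cycle. If two have weight one, then the segments are $13,34,42,21$
or $12,24,43,31$. But then $13,42$ lie in a dicycle of $G_1$ of weight two, or $24,31$ lie in one of $G_2$.
\end{proof}

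\begin{thm}\label{third}
Let $|Y|=4$ and $G=W_1\cup W_2$. Let $y_1,y_3$ be sources and $y_2,y_4$ be sinks of $W_1$. Let $W_1$ have dipaths from
$y_1$ to $y_4$ and from $y_3$ to $y_2$, and let $W_2$ have dipaths from $y_2$ to $y_1$ and from $y_4$ to $y_3$. Let $G_1$
be the closure of $W_1$, and form $G_2$ by adding to $W_2$ vertices $v_1,v_2$ and the edges
\[y_1v_1,\ v_2v_1,\ y_3y_4,\qquad y_3v_2,\ v_1v_2,\ v_1y_4,\ v_2y_2.\]
If $G_1,G_2$ are weightable then so is $G$.
\end{thm}
\begin{proof}
Give $W_1$ standard weights. Shift a weighting of $G_2$ so that $y_1v_1$ has weight one and the last four added edges
have weight zero. Then $v_2v_1$ has weight one; and so does $y_3y_4$, because $W_2$ has a dipath from $y_4$ to $y_3$. So
the added edges have standard weights. The $W_1$-paths in any dicycle of $G$ (there are at most two) can be replaced by
disjoint dipaths of added edges, giving a dicycle of $G_2$ of the same weight.
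\end{proof}

\section{Societies}\label{sec:soc}

In this section and the next two, graphs are simple and bipartite, with black and white vertices, and $\Gamma(S)$ is the
set of neighbours of $S$. Fix a linear order of the vertices and an orientation of the edges. If
$N=\{x_1y_1,\dots,x_ky_k\}$ is a matching, with each edge directed from $x_i$ to $y_i$, let $\chi(N)\in\mathbb Z_2$ be the
parity of the number of inversions in $x_1,y_1,\dots,x_k,y_k$. We use the following standard rules for the signs in a
Pfaffian (see~\cite{lp}).
\begin{itemize}
\item Exchanging two consecutive vertices changes $\chi(N)$ exactly when $N$ covers both. Reversing all edges at a vertex
changes $\chi(N)$ exactly when $N$ covers it.
\item Put the vertices in order on a circle, and draw the edges as chords. Then $\chi(N)$ counts the crossing pairs of
edges of $N$, plus the edges of $N$ directed backwards in the order.
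\item If $N\sd N'$ is a cycle, then $\chi(N)=\chi(N')$ exactly when this cycle is \emph{oddly oriented}, that is, has an
odd number of edges directed each way round. Hence, if $N,N'$ cover the same vertices, $\chi(N)+\chi(N')$ depends only on
$N\sd N'$.
\end{itemize}

A \emph{society} is a graph with a linearly ordered set of vertices called \emph{terminals}; its other vertices are
\emph{inner}. A matching is \emph{full} if it covers all inner vertices. The society is
\begin{itemize}
\item \emph{coherent} if $\chi$ is constant on full matchings, for some orientation and some order that extends the order
of the terminals (we then add a constant to $\chi$ to make this value zero);
\item \emph{robust} if $|\Gamma(S)|\ge|S|+2$ for each nonempty set $S$ of inner vertices of one colour;
\item \emph{flat} if it can be drawn in a disc without crossings, with the terminals on the boundary in order.
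\end{itemize}
By the first rule, coherence does not depend on where the inner vertices are placed in the order. \emph{Twins} are
disjoint sets $A,B$ of inner vertices, each of size at least four, with no edge between them, such that at most two black
and two white vertices outside $A\cup B$ have neighbours in $A\cup B$. We will show:

\begin{thm}\label{society}
Every coherent robust society is flat or has twins.
\end{thm}

The Mendelsohn--Dulmage theorem (see~\cite{lp}) says that if one matching covers a given set of black vertices and
another covers a given set of white vertices, then some matching covers both sets. With Hall's theorem, it shows that a
robust society still has a full matching after up to two vertices of each colour are deleted.

Given a full matching $M$, form a digraph $D_M$ by directing the edges of $M$ from white to black and all others from
black to white. (This has nothing to do with the orientation that defines $\chi$.) An \emph{inlet} is an uncovered black
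terminal or a covered white terminal, and the other terminals are \emph{outlets}. A \emph{move} is a dicycle of $D_M$, or
a dipath from an inlet to an outlet. If $R$ is a move, then $M\sd R$ is full, and $D_{M\sd R}$ is $D_M$ with $R$ reversed.
Any two full matchings differ by disjoint moves. Two disjoint moves \emph{cross} if they are paths whose ends alternate in
the order of the terminals.

\begin{thm}\label{square}
If $R,R'$ are disjoint moves for $M$, then $\chi(M)+\chi(M\sd R)+\chi(M\sd R')+\chi(M\sd R\sd R')$ is $1$ if they cross,
and $0$ otherwise.
\end{thm}
\begin{proof}
By the second rule, the sum counts the crossings between chords of $R$ and chords of $R'$. These form two curves in a
disc, and they cross an odd number of times just when both are arcs and their ends alternate.
\end{proof}

\begin{thm}\label{order}
Let $b_1,\dots,b_k$ be terminals of one colour, consecutive in the order of all vertices. Suppose that each one of them,
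and each two of them, are exactly the $b_i$ covered by some full matching. Suppose that $\chi=0$ on the full matchings
covering at most one $b_i$, and that for each $i\neq j$, $\chi$ is constant on those covering just $b_i,b_j$. Then the
$b_i$ can be reordered to make all these constants zero.
\end{thm}
\begin{proof}
The constant for $b_i,b_j$ is zero for exactly one relative order of $b_i,b_j$. This defines a tournament, and we must
show that it is transitive. If it is not, we may order three of the terminals as $b_1,b_2,b_3$ so that their constants are
$c_{12}=c_{23}=0$ and $c_{13}=1$. Take $M$ covering just $b_1,b_3$, and $N$ covering just $b_2$. Let $R_i$ be the path of
$M\sd N$ ending at $b_i$. By parity, $R_1\ne R_3$. If $R_2=R_1$, then $R_1,R_3$ do not cross, and~\ref{square} gives
$c_{13}=c_{23}$. Similarly $R_2\neq R_3$. So the three paths are disjoint, and~\ref{square}, applied to
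$M\sd R_1\sd R_3$, says that $c_{ij}=1$ exactly when $R_i,R_j$ cross. But if $R_2$ crosses neither $R_1$ nor $R_3$, then
these two do not cross each other.
\end{proof}

To \emph{split} a terminal $b$ is to replace it by consecutive terminals $b_y$, its \emph{copies}, one for each neighbour
$y$ of $b$, where $b_y$ is adjacent only to $y$. The following is the heart of the proof, and is proved in the next
section.

\begin{thm}\label{key}
Let $H$ be a coherent robust society with no twins. Split a terminal $b$, and let $u,v$ be two of its neighbours. Then
$\chi$ is constant on the full matchings that cover $b_u,b_v$ and no other copy.
\end{thm}

\begin{proof}[Proof of~\ref{society}, assuming~\ref{key}]
We use induction on the number of edges. If there are no inner vertices, then every edge is a move for the empty matching.
By~\ref{square} no two of them cross, so the society is flat. Otherwise, by robustness, some terminal $b$ has an inner
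neighbour $y$. Assume that there are no twins, and split $b$. By~\ref{key} and~\ref{order}, we can order the copies so that
$\chi=0$ on all full matchings covering at most two of them.

In fact $\chi=0$ on every full matching $N$. To see this, take a full matching $M$ covering no copy. Then $N$ differs from
$M$ by disjoint moves, each containing at most one copy. By~\ref{square}, the effect on $\chi$ of a subset of these moves
is a polynomial of degree at most two in the indicator vector of the subset. It vanishes on subsets of size at most two,
and so it vanishes identically.

Now place $y$ next to $b_y$ in the order, and, by reversing the edges at $y$ if necessary, direct $b_yy$ forwards. Delete
$b_y$, and make $y$ a terminal in its place. A full matching of the new society becomes one of the old, with the same value
of $\chi$, when we add $b_yy$ if $y$ is uncovered. So the new society is coherent. It is robust, and it has no twins, since
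they would be twins in the original. By induction it is flat. Push $y$ into the disc, restore $b_y$, and merge the copies of
$b$. This proves~\ref{society}.
\end{proof}

\section{Splitting a terminal}

In this section we prove~\ref{key}. Let $H,b,u,v$ be as there, where $b$ is black, say. Call a full matching \emph{double}
if it covers $b_u,b_v$ and no other copy. Full matchings covering at most one copy have $\chi=0$, by coherence. For double
$M$, we omit the copies from $D_M$, and their two edges from $M$; so no edge of $D_M$ leaves $u$ or $v$. A \emph{route} is a
dipath from an inlet to $u$ or $v$. (If $u$ or $v$ is a terminal, it is an inlet, and forms a route by itself.) Extended to
$b_u$ or $b_v$, a route is a move that leaves only one copy covered. A move $Z$ that contains no copy is \emph{bad} if
$\chi(M\sd Z)\ne\chi(M)$.

\begin{thm}\label{facts}
Let $M$ be double.
\begin{itemize}
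\item[\rm(a)] If there are disjoint routes from $s$ to $u$ and from $s'$ to $v$, then $\chi(M)$ is a function of $(s,s')$
alone, and this function changes value when $s,s'$ are exchanged.
\item[\rm(b)] Every bad cycle meets every route.
\item[\rm(c)] Let $K\neq\emptyset$ consist of the ends of some edges of $M$, together with $j$ of $u,v$. If $K$ contains no
inlet, then at least $j+2$ black vertices of $H$ outside $K$, possibly including $b$, have neighbours in $K$.
\end{itemize}
\end{thm}
\begin{proof}
By~\ref{square}, $\chi(M)$ in (a) records whether the two extended routes cross; and (b) also follows from~\ref{square}. For
(c), apply robustness to the white vertices of $K$, which are all inner.
\end{proof}

Let $Z$ be a bad move for $M$, and write $M'=M\sd Z$. Then $Z$, reversed, is bad for $M'$, and we call the exchange of $M$
with $M'$ \emph{reversal}. We write $Z[x,y]$ for the part of $Z$ from $x$ to $y$ in $D_M$, and $Z(x,y)$ for its interior. We
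need three kinds of dipath:
\begin{itemize}
\item an \emph{in-path} runs from an inlet to a white vertex of $Z$;
\item an \emph{out-path} runs from a black vertex of $Z$ to $u$ or $v$;
\item an \emph{ear} runs from a black vertex of $Z$ to a white vertex of $Z$.
\end{itemize}
In each case the dipath has no edge in $Z$, and no other vertex in $Z$. (An in-path may have length zero.) An in-path or ear
\emph{lands} at its last vertex. Let $W_u,W_v$ be the sets of vertices that reach $u,v$ respectively in
$D_M\setminus V(Z)$.

\begin{thm}\label{ears}
With this notation:
\begin{itemize}
\item[\rm(a)] Let $R$ be an ear from $x$ to $y$, where $x$ precedes $y$ if $Z$ is a path. Let $Z^*$ be $Z$ with $Z[x,y]$
replaced by $R$. Then either $Z^*$ is bad for $M$, or $R\cup Z[x,y]$ is a bad cycle for $M'$.
\item[\rm(b)] Suppose that $W_v$ contains no inlet. Then at least two vertices of $Z$ start out-paths to $v$. If $Z_v$ is a
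subpath of $Z$ with black ends that contains all such vertices, then an in-path, or an ear starting outside $Z_v$, lands in
$Z_v$.
\end{itemize}
\end{thm}
\begin{proof}
For (a), note that $M\sd Z^*=M'\sd(R\cup Z[x,y])$. For (b), first apply~\ref{facts}(c) to $W_v$. Then let $K$ consist of
$Z_v$ without its first vertex, together with the vertices off $Z$ that reach $v$, or reach a white vertex of $Z_v$, without
otherwise meeting $Z$. An inlet in $K$ gives the in-path. If there is none, then by~\ref{facts}(c) some black vertex outside
$K$, other than $b$ and the first vertex of $Z_v$, has a neighbour in $K$. It lies on $Z$, and starts the required ear.
\end{proof}

A \emph{frame} consists of a double matching $M$, a bad cycle $Z$, disjoint in-paths $P_1,P_2,P_3$ landing at $a_1,a_2,a_3$,
and out-paths $O_1,O_2,O_3$ from $c_1,c_2,c_3$, such that:
\begin{itemize}
\item $a_1,c_1,a_2,c_2,a_3,c_3$ are in this order on $Z$; and
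\item $O_1,O_2$ end at $u$, and $O_3$ ends at $v$, and these three paths are disjoint except at $u$.
\end{itemize}
Reversal turns a frame into a frame. Now~\ref{key} follows from the next two results.

\begin{thm}\label{getframe}
If $\chi$ is not constant on double matchings, then there is a frame, possibly after exchanging $u,v$.
\end{thm}
\begin{proof}
By~\ref{facts}(a), $u,v$ are not both terminals; let $u$ be inner. By robustness and Hall's theorem, there is a set $N$ of
edges of $H\setminus b$ with two edges at $u$, one at each other inner white vertex, and at most one at each remaining vertex.
For any double $M$, by following $M\sd N$ backwards from $u$ and $v$ we find three routes, two to $u$ and one to $v$, disjoint
except at $u$.

Choose such a set $N$, and double matchings $M,M'$ with $\chi(M)\ne\chi(M')$, so that $M\cup M'\cup N$ is as small as possible.
By making the moves of $M\sd M'$ one at a time, we may assume that $M\sd M'$ is a single bad move $Z$. Consider the three routes
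for $M$ and $N$.

\step{1}{If $Z$ is a cycle, then no route includes an ear. If $Z$ is a path, then at most one route meets $Z$.}

Let $x$ be a vertex of $Z$, not an end, such that $N$ contains neither edge of $Z$ at $x$. Then no double matching
$M''\subseteq M\cup M'\cup N$ agrees with $N$ at $x$; for $M''$ could replace one of $M,M'$, and the union would lose an edge at
$x$. If $Z$ is a cycle and a route includes an ear $R$ from $x$ to $y$, then $M''=M\sd(R\cup Z[y,x])$ violates this. Now let $Z$
be a path, and suppose that a route first meets $Z$ at a vertex $x$ other than the start of $Z$. Then $x$ is white and is not an
end of $Z$. The move that follows the route to $x$ and then follows $Z$ again gives a forbidden $M''$. So every route that meets
$Z$ contains its start. This proves (1).

\medskip
If $Z$ is a cycle, then by (1) and~\ref{facts}(b) each route meets it in a single subpath, and we have a frame. So let $Z$ be a
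path. Disjoint routes to $u$ and $v$ cannot both avoid $Z$, since they would be routes for $M'$ too, contrary to~\ref{facts}(a).
Hence the two routes to $u$ avoid $Z$, and it remains to show:

\step{2}{No bad path $Z$ avoids two routes $L_1,L_2$ to $u$ that are disjoint except at $u$.}

Choose a counterexample with $|W_v|$ maximum. Any dipath from an inlet to a vertex other than $u$ can be made to avoid one of
$L_1,L_2$: if it meets them, replace its part up to the last meeting by a part of $L_1$ or $L_2$. So $W_v$ contains no inlet, and
hence no vertex of $L_1\cup L_2$. Let $Z_v$ be the subpath between the first and last vertices of $Z$ that start out-paths to $v$.

Suppose that an in-path lands in $Z_v$; we may assume that it avoids $L_1$. It extends along $Z_v$ and an out-path to a route to
$v$, both for $M$ and, going the other way, for $M'$. These routes avoid $L_1$, contrary to~\ref{facts}(a).

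So by~\ref{ears}(b), an ear $R$ from some $x\notin Z_v$ lands at some $y\in Z_v$, and $R$ avoids $L_1\cup L_2$. It avoids $W_v$
too, because $x$ starts no out-path to $v$. By reversal, assume that $x$ precedes $y$. The cycle $R\cup Z[x,y]$ avoids $L_1$, and
so is not bad. By~\ref{ears}(a), $Z^*$ is bad. But for $Z^*$ the set $W_v$ is larger, since it gains the first vertex of $Z_v$.
This proves (2), and hence~\ref{getframe}.
\end{proof}

\begin{thm}\label{twins}
If there is a frame, then $H$ has twins.
\end{thm}
\begin{proof}
Choose a frame with $|W_v|$ maximum, and subject to that with $|W_u|$ maximum. By~\ref{facts}(b), $W_u\cup W_v$ contains no
inlet, and in-paths are disjoint from out-paths. Call $Z(a_1,a_3)$ the \emph{$u$-side} and $Z(a_3,a_1)$ the \emph{$v$-side}. Let
$p_u,q_u$ be the first and last vertices of the $u$-side that start out-paths to $u$, and let $Z_u=Z[p_u,q_u]$. Define
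$p_v,q_v,Z_v$ in the same way on the $v$-side.

\step{1}{No out-path from the $u$-side ends at $v$.}

Suppose that there are disjoint out-paths from $Z(a_1,a_2)$ and $Z(a_2,a_3)$. By reversal, assume that the first ends at $v$ and
the second at $u$. They extend $P_1$ to a route to $v$ and $P_2$ to a disjoint route to $u$. But $O_1,O_3$ extend $P_1$ to a route
to $u$ and $P_2$ to a disjoint route to $v$, contrary to~\ref{facts}(a). By Menger's theorem, then, one vertex meets all out-paths
from the $u$-side. It lies on $O_1$ and $O_2$, so it is $u$. This proves (1).

\step{2}{An ear that lands in $Z_v$ and avoids $P_1\cup P_3$ starts on the $v$-side. If it also avoids $P_2$, then it starts in
$Z_v$.}

Let $R$ be such an ear, from $x\notin Z_v$ to $y$. Then $R$ avoids $W_v$. By reversal, assume that $x\in Z(a_1,p_v)$. The cycle
$R\cup Z[x,y]$ avoids the route for $M'$ that follows $P_1$, goes back along $Z$ to $q_v$, and leaves for $v$. So $Z^*$ is bad,
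by~\ref{ears}(a). If $x$ is on the $u$-side, then $Z^*$ avoids the route that follows $P_3$, goes along $Z$ to $p_v$, and leaves
for $v$, which is impossible. This proves the first claim. Consequently $R$ avoids $O_1\cup O_2$, for otherwise there would be such
an ear from $c_1$ or $c_2$. If $R$ also avoids $P_2$, then $Z^*$ is in a frame (take $O_3$ from $q_v$) for which $W_v$ gains $p_v$.
This proves (2).

\step{3}{No in-path landing in $Z_u$ is disjoint from an in-path landing in $Z_v$.}

Such in-paths would extend to disjoint routes to $u$ and $v$, both for $M$ (through $q_u,q_v$) and for $M'$ (through $p_u,p_v$),
contrary to~\ref{facts}(a). This proves (3).

\step{4}{Some in-path $P_4$ lands in $Z_v$ and avoids $P_1\cup P_3$; and no out-path from the $v$-side ends at $u$.}

By~\ref{ears}(b) and (2), some in-path lands in $Z_v$. If it meets $P_1\cup P_2\cup P_3$, we may take it to follow one of these up
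to the last meeting. By (3) it meets $P_2$, and so it avoids $P_1\cup P_3$. Now the argument for (1) applies to $P_3,P_4,P_1$, with
$u,v$ exchanged, and with out-paths from $p_v$, $q_v$ and $c_1$. It shows that one vertex $t$ meets all out-paths from the $v$-side.
If one of these ends at $u$, then $t\notin V(Z)\cup\{u,v\}$; and we may take $t$ black, since only one edge leaves a white vertex.
But then the vertices that reach $v$ in $D_M\setminus(V(Z)\cup\{t\})$ violate~\ref{facts}(c). This proves (4).

\medskip
By (4), the proof of the first claim of (2) works with $u,v$ exchanged: an ear that lands in $Z_u$ and avoids $P_1\cup P_3$ starts on
the $u$-side. By (3) and Menger's theorem, some vertex meets all in-paths that land in $Z_u\cup Z_v$. Let $z$ be the last such vertex
on $P_2$. It is on $P_4$ too, and hence is not on $Z$. Because it is last, $z$ is black, and by Menger's theorem there are dipaths
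from $z$ landing in $Z_u$ and in $Z_v$ that share only $z$.

\step{5}{An ear that avoids $z$ and lands in $Z_u$ starts in $Z_u$; and the same holds for $Z_v$.}

Such an ear $R$ avoids $P_1\cup P_3$, by the choice of $z$. If $R$ lands in $Z_v$, then it starts on the $v$-side. So it avoids $P_2$,
for otherwise we could divert it along $P_2$ to land in $Z_u$; and (2) applies.

Now let $R$ go from $x\notin Z_u$ to $y\in Z_u$. Then $x$ is on the $u$-side, so $R$ avoids $W_u\cup W_v$; and by reversal we assume
that $x\in Z(a_1,p_u)$. If $R$ meets $P_2$, make it follow $P_2$ from the first meeting, so that $y=a_2$. As in (2), using $P_3$ and
$q_u$, we find that $Z^*$ is bad. The discarded part $Z(x,y)$ does not contain $c_2$, for then it would contain $a_2$ too, and the
route through $P_2$ and $O_2$ would avoid $Z^*$. If it contains $c_1$, extend $O_1$ back along it to $x$. If it contains $a_2$, extend
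$P_2$ along it to $y$; and if $R$ meets $P_2$, stop $P_2$ at the first meeting. We obtain a frame on $Z^*$ for which $W_v$ is no smaller
and $W_u$ gains $p_u$, a contradiction. This proves (5).

\medskip
Let $A$ consist of $Z_u$ and the vertices off $Z$ that reach $u$, or reach a white vertex of $Z_u$, without meeting $z$ or otherwise
meeting $Z$. Define $B$ in the same way from $v$. Neither set contains an inlet, so their white vertices are inner. Both sets have at
least four vertices. Also $M$ matches $A\setminus\{p_u,u\}$ perfectly, and $M'$ matches $A\setminus\{q_u,u\}$ perfectly; similarly for
$B$. By (1), (4) and (5):
\begin{equation}\tag{$*$}
\text{white vertices of $A$ have neighbours only in $A\cup\{b,z\}$, and similarly for $B$.}
\end{equation}

\step{6}{$A\cap B=\emptyset$.}

Suppose that $K=A\cap B\ne\emptyset$. By $(*)$ and~\ref{facts}(c), $b$ has a neighbour $y\in K$. Every vertex of $K$ is reached from $z$
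within $K$, by~\ref{facts}(c) applied to those that are not. So $y\notin W_u\cup W_v$, and some dipath from $y$ lands in $Z_v$ and avoids
$z$. Follow it until it lands or meets one of the two dipaths from $z$ found before (5), and in the latter case continue along that dipath.
We obtain disjoint paths $P,Q$, landing in $Z_u$ and $Z_v$ respectively, one an in-path and the other starting at the copy $b_y$. They both
avoid $W_u\cup W_v$.

Fix out-paths from $p_u,q_u$. Extend $P$ through $q_u$ to a move $P^+$ for $M$, and through $p_u$ to a move $P^-$ for $M'$, both ending at
$b_u$. The matchings $M\sd P^+$ and $M'\sd P^-$ cover the same vertices, and their difference does not depend on $P$. With $P_2$ in place of
$P$, both would have $\chi=0$. So by the third rule, $\chi(M\sd P^+)=\chi(M'\sd P^-)$. The same holds for $Q$, using $P_4$. Moreover,
$M\sd P^+\sd Q^+$ and $M'\sd P^-\sd Q^-$ cover only one copy, and so have $\chi=0$. Applying~\ref{square} to $M$ and to $M'$ now gives
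$\chi(M)=\chi(M')$, a contradiction. This proves (6).

\medskip
It remains to control the neighbours of the black vertices of $A$ and $B$; for this we return to the unsplit society $H$. An \emph{exit} of
$A$ is a pair $(c,y)$, where $c\in A$ is black, and either $y$ is a neighbour of $c$ outside $A$, or $y=c$ is a terminal. In both cases
$y\notin B$. For each black $c\in A$, by $(*)$ and Hall's theorem, both $(A\setminus\{c\})\cup\{b\}$ and $(A\setminus\{c\})\cup\{z\}$ have
perfect matchings. We can choose them to differ in just a path from $z$ to $b$; call any path that arises in this way a \emph{$c$-path}. It has
even length. Its \emph{sign} is the parity of the number of its edges directed from $z$ towards $b$, in the orientation that defines $\chi$. We
make the same definitions for $B$.

\step{7}{If $(c,y),(c',y')$ are exits of $A,B$ with $y\neq y'$, then every $c$-path and every $c'$-path have different signs.}

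The society $H\setminus(A\cup B\cup\{b,z,y,y'\})$ has a full matching. Hall's condition for its inner black vertices holds by $(*)$ and
robustness. For a set of its inner white vertices, apply robustness to this set together with the white vertices of $A\cup B$. Now add $cy$ and
$c'y'$, if they are edges, and match $b$ into $A$ and $z$ into $B$, or vice versa. We obtain two full matchings of $H$ that differ in the union of
the two paths. By coherence this cycle is oddly oriented, which proves (7).

\medskip
Both $p_u$ and $q_u$ have exits, along $Z$. Follow $P_2$ from $z$ to $a_2$, and continue to $b$ either by $Z[a_2,c_2]$ and $O_2$, or by
$Z[c_1,a_2]$ and $O_1$. The first is a $p_u$-path and the second is a $q_u$-path. They differ in the cycle $O_1\cup O_2\cup Z[c_1,c_2]$. This cycle
is a move for the full matching of $H$ obtained from $M$ by the route through $P_1$ and $O_1$, and so it is oddly oriented. Hence the two paths have
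different signs.

Thus for $i=0,1$, $A$ has an exit $(c,y_i)$ with a $c$-path of sign $i$. By (7), if $(c',y')$ is an exit of $B$ and some $c'$-path has sign $i$, then
$y'=y_i$. In particular $B$ contains no terminal, and so by robustness at least two white vertices outside $B$ have neighbours in $B$. These must be
$y_0,y_1$, and both signs occur for $B$. By the same argument with $A,B$ exchanged, every exit of $A$ ends at $y_0$ or $y_1$. So $A,B$ are twins,
attached to $b,z,y_0,y_1$. This proves~\ref{twins}.
\end{proof}

\section{Pfaffian braces}\label{sec:brace}

A graph is \emph{Pfaffian} if $\chi$ is constant on its perfect matchings, for some orientation. Say that $(S,T)$ is a \emph{gap} if $S,T$ are
nonempty sets of white and black vertices respectively, with no edge between them. A \emph{brace} is a graph with $n\ge3$ vertices of each colour in
which every gap has $|S|+|T|\le n-2$. Equivalently, $|\Gamma(S)|\ge|S|+2$ for each set $S$ of one colour with $1\le|S|\le n-2$. So a brace is connected
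and has minimum degree at least three, and deleting two vertices of each colour from it leaves a graph with a perfect matching.

A \emph{trisection} is a partition $(X,A,B,C)$ of the vertex set, where $X$ has two vertices of each colour, $|A|,|B|\ge4$, $C\neq\emptyset$, and no
edge joins two of $A,B,C$. In a brace, each component left by deleting $X$ has equally many vertices of each colour, and has all of $X$ as neighbours.
The \emph{Heawood graph} is the incidence graph of the Fano plane; it is the only cubic graph of girth six on 14 vertices.

\begin{proof}[Proof of~\ref{brace}]
Let $H$ be a counterexample with as few edges as possible.

\step{1}{$H$ has no 4-cycle.}

Let $Q=x_1x_2x_3x_4$ be one. Then $H\setminus V(Q)$ has a perfect matching, so $Q$ is oddly oriented. By reversing the edges at some vertices, we may
assume that each edge of $Q$ is directed towards the larger subscript. For each component $K$ of $H\setminus V(Q)$, consider the society on $K$ and $Q$,
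with terminals $x_1,\dots,x_4$ placed first in the order. Its full matchings extend to perfect matchings by adding edges of $Q$, and this does not change
$\chi$. So it is coherent, and it is robust. Twins in it would give a trisection of $H$: some vertex would be left over for $C$, since $K$ is connected.
By~\ref{society} it is flat, and consequently $K$ is not a single edge. So if there are at least three components then $H$ has a trisection, and otherwise
$H$ is planar. This proves (1).

\step{2}{There is no gap $(S,T)$ with $|S|,|T|\ge2$ and $|S|+|T|\ge n-2$.}

If there is, then $|\Gamma(S)|=|S|+2$. Let $J$ be the society formed by the edges that meet $\Gamma(S)$, in which the terminals are the white vertices not
in $S$. It is robust, and each of its full matchings covers exactly two terminals. We claim that the terminals can be ordered to make it coherent.

If several terminals have the same vertex as their only neighbour in $J$, set aside all but one; they can be put back beside it afterwards, with their edges
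directed in the same way. Now each two terminals $y,y'$ are covered by some full matching. By Hall's theorem for $T$, the rest of $H$ then has a perfect
matching; so $\chi$ is constant on the full matchings covering $y,y'$. Fix a terminal $y_0$. By reversing the edges at other terminals, make this constant zero
for all pairs containing $y_0$. Then apply~\ref{order} to the other terminals. This proves the claim.

Twins in $J$ would give a trisection of $H$, with $T\subseteq C$. So $J$ is flat. The plane graph $J'=H[S\cup\Gamma(S)]$ has $2|S|+2$ vertices, at least $3|S|$
edges, and no 4-cycle. By Euler's formula it has exactly $3|S|$ edges, and each face is bounded by a 6-cycle. Thus the degrees in $J'$ of its black vertices add
up to $3|\Gamma(S)|-6$. But a black vertex of degree less than three in $J'$ is adjacent to a terminal, and so lies on the outer 6-cycle. There are at most three
such vertices, each of degree two, a contradiction. This proves (2).

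\medskip
By (1), $n\ge7$. Let $e$ be an edge at a vertex of maximum degree. Delete $e$, and at each end of $e$ that now has degree two, contract the two remaining edges.
Call the resulting graph $H'$, and call the (at most two) vertices made by contraction \emph{new}. If there are two new vertices, then $H$ is cubic, and they have
degree four and opposite colours. By (1), $H'$ is simple and has minimum degree at least three. It is Pfaffian: before contracting two edges, we can arrange that
they form a dipath, and then cycles through them stay oddly oriented.

Moreover, $H'$ is a brace. For suppose that it has $n'$ vertices of each colour, and a gap of total size at least $n'-1$. Both sets have size at least two, since all
degrees are at least three. Undo the contractions. If a new vertex is in the gap, replace it by the two vertices of its colour that formed it; if not, add to the gap
the end of $e$ that it absorbed. We obtain a gap of $H\setminus e$ of total size at least $n-1\ge6$. Removing a suitable vertex from the larger set gives a gap of $H$,
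contrary to (2).

So $H'$ satisfies the theorem. If $H'$ is the Heawood graph, then it has no new vertex, and since it has diameter three, $e$ is in a 4-cycle of $H$, contrary to (1).

Suppose that $H'$ has a trisection $(X,A,B,C)$, and regard $A,B$ as subsets of $V(H)$ by undoing the contractions. One of them, say $A$, does not contain the black end
of $e$. Unless $X$ contains a new white vertex, the black vertices of $A$ have only two neighbours outside $A$, contrary to (2). So $X$ contains a new white vertex, and
similarly a new black vertex $z$. Now $z$ has degree four, and has neighbours in each of $A,B,C$; so it has only one in $A$, say. But then the white vertices of $A$ have
only two neighbours in $H$ outside $A$, again contrary to (2).

Finally, suppose that $H'$ is planar. Euler's formula, summed over vertices $x$ and faces $f$, gives
\[\sum_x(6-2\deg x)+\sum_f(6-|f|)=12.\]
The only positive terms come from faces of length four, and by (1) each of these contains a new vertex. A new vertex and its faces of length four contribute at most six.
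Hence there are two new vertices, all faces at them have length four, and all other vertices have degree three. Let $S$ be the set of the four neighbours of the new black
vertex. In $H'$, its only other neighbours are the four remaining vertices of these faces, and so $|\Gamma(S)|\le6$ in $H$. By (2), $n=7$. Thus $H$ is cubic of girth six on
14 vertices, and so is the Heawood graph. This proves~\ref{brace}.
\end{proof}

\section{Back to digraphs}

Let $G$ be a 2-strong, 3-weak, weightable digraph with no loops or parallel edges. Form a graph $H$ with a black vertex $v^+$ and a white vertex $v^-$ for each $v\in V(G)$. Its
edges are $u^+v^-$ for $uv\in E(G)$, together with the perfect matching $M$ formed by the edges $v^-v^+$.

\begin{thm}\label{isbrace}
$H$ is a Pfaffian brace, and is not the Heawood graph.
\end{thm}
\begin{proof}
A gap of total size at least $|V(G)|-1$ would show that $G$ is not 2-strong, so $H$ is a brace. Take a $0/1$-valued weighting $w$. Direct each edge $v^-v^+$ towards $v^+$, and
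direct $u^+v^-$ towards $v^-$ exactly when $w(uv)=0$. Every $M$-alternating cycle then has just one edge directed against the rest, so all perfect matchings have the same value of
$\chi$ as $M$.

It is well known that all perfect matchings of the Heawood graph are equivalent under its automorphisms. So if $H$ is this graph, then $G$ is isomorphic to the digraph on
$\mathbb Z_7$ with edges from $i$ to $i+1$ and $i+3$. But the dicycles with steps $1$ and $3$ visit $0,1,2$ in opposite orders, contrary to~\ref{triple}.
\end{proof}

\begin{thm}\label{nonplanar}
If $H$ has a trisection, then the fifth outcome of~\ref{main} holds.
\end{thm}
\begin{proof}
Write $X=\{y_1^+,y_2^-,y_3^+,y_4^-\}$, and let $Y=\{y_1,y_2,y_3,y_4\}$. Since $G$ is 3-weak, $|Y|\ge3$. Call the vertices outside $X$ that $M$ matches to $X$ \emph{partners}. Each
component of $H\setminus X$ contains equally many black and white partners. A component with no partners corresponds to a weak component $D$ of $G\setminus Y$ that is entered only
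from $y_1,y_3$ and left only to $y_2,y_4$; call such a $D$ \emph{pure}. As $G$ is 2-strong, there is a dipath through $D$ from $y_i$ to $y_j$ whenever $i\in\{1,3\}$, $j\in\{2,4\}$ and
$y_i\ne y_j$. We write $D_{ij}$ for any such dipath.

In each case below, the new digraphs are 1-strong: the vertices of $Y$ reach one another in them, by the dipaths we find, and every other vertex reaches and is reached from $Y$.

\step{1}{The result holds if all partners are in one component.}

We may assume that the $y_i$ are distinct, except that possibly $y_3=y_4$. There are two pure components $D,D'$. Let $W$ be the wing formed by $D,D'$ and their edges to and from $Y$,
and let $W'$ be the complementary wing. As $G$ is 2-strong, there are disjoint dipaths from $y_2$ to $y_1$ and from $y_4$ to $y_3$, possibly after exchanging $y_1,y_3$; the second is
trivial if $y_3=y_4$. They lie in $W'$. Shift a weighting so that both have weight zero and some $D_{14}$ has weight one.

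Closing up with these two dipaths shows that all $D_{12},D'_{12},D_{34},D'_{34}$ have weight one, and that $w(D_{14})+w(D'_{32})=w(D'_{14})+w(D_{32})=1$ for all choices. Closing them up
into walks shows that $w(D_{14})+w(D_{32})\ge1$ and $w(D'_{14})+w(D'_{32})\ge1$. So both are equalities, and the weights on $W$ are standard.

We claim that $G\setminus Y$ has a third weak component. If not, then $y_2y_1$ is an edge, and so is $y_4y_3$ unless $y_3=y_4$. All in-degrees and out-degrees are at least two. If
$y_3=y_4$, then $y_3y_1,y_2y_3$ are edges, of weights $0,1$, and with $D_{12}$ they make a dicycle of weight two. So $|Y|=4$. The edges $y_2y_3,y_4y_1$ are not both present, since they would
have weights $1,0$, and would make a dicycle with $D_{12},D'_{34}$. By symmetry, assume that $y_4y_1$ is absent. Then $y_4y_2,y_3y_1$ are edges, both of weight zero, and one of $y_2y_3,y_2y_4$
is an edge, of weight one. So one of the dicycles $y_3y_1D_{14}y_4y_2y_3$ and $y_3y_1D_{12}y_2y_4y_3$ exists, and has weight two. This proves the claim. The third component has at least three
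neighbours in $Y$, so $G$ has a $K_{3,3}$ minor and is nonplanar.

Use~\ref{first} with $(W_1,W_2)=(W',W)$ if $y_3=y_4$, and~\ref{third} with $(W_1,W_2)=(W,W')$ otherwise. One new digraph is the closure of $W$, which is weightable by~\ref{closure}. In the other,
give the added edges the standard weights used in the proof of~\ref{first} or~\ref{third}. A dicycle that meets $W'$ uses at most two dipaths of added edges between vertices of $Y$. Replacing one by
a dipath through $D$, and the other by one through $D'$, gives a dicycle of $G$ of the same weight. So this digraph is weightable too.

Both have fewer vertices than $G$. For~\ref{third} this needs $|V(D)|\ge2$, which holds because $D_{14},D_{32}$ are disjoint: otherwise they would include some $D_{12}$ and $D_{34}$, of total weight at
most one. This proves (1).

\medskip
We may now assume that $|Y|=4$, that $y_3^-,y_4^+$ lie in one component $C_1$ of $H\setminus X$, and that $y_1^-,y_2^+$ lie in another, $C_2$. For $i=1,2$, let $W_i$ be the wing formed by $Y$ and the
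edges of $G$ whose edges in $H$ meet $C_i$. Let $W_3$ be the remaining wing; it includes a pure component. The wings have the sources and sinks required in~\ref{second}, and everything is symmetric under
exchanging $y_1,y_2,W_1$ with $y_3,y_4,W_2$.

A dipath from $y_1$ to $y_3$ in $G\setminus y_4$ ends with an edge of $W_1$, and so it is a $W_1$-path. Similarly, dipaths from $y_4$ to $y_2$ in $G\setminus y_3$, and from $y_4$ to $y_3$ in
$G\setminus y_2$, are $W_1$-paths. Call these three $A_{13},A_{42},A_{43}$. Symmetrically there are $W_2$-paths $B_{31},B_{24},B_{21}$. Shift a weighting so that $A_{43},B_{21},B_{31}$ have weight zero.
Let $D_{ij}$ now denote any $W_3$-path from $y_i$ to $y_j$. Each sequence below forms a dicycle, and so determines in turn the weight written beneath it, which is that of its first term:
\[\begin{array}{ccccccc}
A_{13}B_{31}&D_{12}B_{21}&D_{34}A_{43}&D_{14}A_{43}B_{31}&D_{32}B_{21}A_{13}&A_{42}B_{21}D_{14}&B_{24}A_{42}\\
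1&1&1&1&0&0&1
\end{array}\]
So the weights on $W_3$ are standard, and $G_0$ is weightable. In $G_1$, give $v_1y_4$ weight one and the other added edges weight zero. The dipaths of added edges between vertices of $Y$ then have the same
ends and weights as $B_{21},B_{31},B_{24}$ or $D_{34}$. A dicycle that uses two of them uses those that correspond to $B_{21}$ and $D_{34}$, which are disjoint. So every dicycle of $G_1$ has the weight of a
dicycle of $G$, and $G_1$ is weightable. By symmetry, so is $G_2$.

Finally, $A_{13}$ meets $A_{42}$, since otherwise $A_{13}D_{34}A_{42}B_{21}$ is a dicycle of weight two. So $W_1$ has a dipath from $y_1$ to $y_2$, and includes a weak component of $G\setminus Y$ adjacent to all
of $Y$. The symmetric statement holds for $W_2$. With the pure component, this shows that $G$ is nonplanar, and that $G_0,G_1,G_2$ have fewer vertices than $G$. This proves~\ref{nonplanar}.
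\end{proof}

\begin{proof}[Proof of~\ref{main}]
The converse was shown in Sections~\ref{sec:easy}--\ref{sec:comp}. For the first assertion, digraphs with at most two vertices have circular drawings, and by~\ref{triple} no weightable digraph with three vertices
is 2-strong. So by~\ref{onecut} and~\ref{twocut}, we may assume that $G$ is 2-strong and 3-weak.

Suppose first that $G$ has no loops or parallel edges. By~\ref{isbrace} and~\ref{brace}, $H$ is planar or has a trisection. If it is planar, contracting $M$ gives a diplanar drawing of $G$, and~\ref{planar} gives the
third or fourth outcome. Otherwise~\ref{nonplanar} gives the fifth.

Loops and parallel edges are easily restored. Parallel edges go together. In the fifth outcome, a loop goes in a wing of which its end is not required to be a source or sink. In the diplanar case, draw the loops at a
vertex $v$ between its in-edges and its out-edges, and use~\ref{planarcon} with $A=\{v\}$; here one piece has two vertices, and the other is $G$ without these loops. This proves~\ref{main}.
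\end{proof}

\end{document}
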